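# Residual Intersections: a Short Proof of Wu's Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Xian Wu's refined residual intersection decomposition, including its symmetric form. Wu's two classes are values of one additive function of a divisor, on any birational model where the subschemes involved become divisors. The decomposition is the additivity of this function, and its independence of the order of the blow-ups needs no further computation. The argument also weakens the hypothesis of the symmetric theorem and expresses both classes through the canonical decomposition.

## 1. Introduction

Let $X\hookrightarrow Y$ be a regular closed embedding of codimension $d$, let $f:V\to Y$ be a morphism from a scheme of pure dimension $k$, and put $W=f^{-1}(X)$. If $N$ denotes the normal bundle of $X$ pulled back to $W$, the Fulton–MacPherson product is [F, Proposition 6.1(a)]

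$$X\cdot V=\{c(N)\cap s(W,V)\}_{k-d}\in A_{k-d}(W).\tag{1.1}$$

For a closed subscheme $Z$ of $W$, the classical residual intersection formula [F, §9.2] splits off the term $\{c(N)\cap s(Z,V)\}_{k-d}$. Wu [W] moved part of the remainder onto $Z$ and obtained a more balanced decomposition. His theorem has two parts.

**(A)** $X\cdot V=\mathbb R_Z+\mathbb R_R$, for explicit classes on $Z$ and on a residual set $R$ [W, Theorem 2.4 and Corollary 2.10].

**(B)** Suppose that the exceptional divisor of $\operatorname{Bl}_WV$ is the sum of the inverse images of subschemes $Z_1$ and $Z_2$. Then the decomposition is the same whether one starts from $Z_1$ or from $Z_2$, and $X\cdot V=\mathbb R_{Z_1}+\mathbb R_{Z_2}$ [W, Theorems 3.4 and 3.6].

Wu's proof has three stages. He first treats a divisor $Z$, using the push-forward theorem for refined Gysin maps and a separate expansion for each class. He then reduces the general case to that one. Finally he proves (B) by a new computation, which compares three decompositions across a diagram of five blow-ups.

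The shortest other route to (A) known to us applies Pascal's rule to the residual formula for Segre classes [F, Proposition 9.2]. That formula has compact forms due to Aluffi [A1, Proposition 3], [A2, §2.5] and to Kleiman and Thorup [KT, Theorem 4.6]. This route leaves the main computation inside the quoted formula, and it does not give (B).

Here we prove (A) and (B) from a single binomial expansion. Beyond (1.1), we use only the universal property of blowing up, the definition of the Segre class, and the basic rules for intersecting with divisors. No Gysin map or earlier residual formula is used, and divisors $Z$ are not treated separately. The saving comes from leaving the birational model unspecified. Wu's explicit formulas do not mention the model, so a computation that recovers them on every model leaves nothing to compare.

The ingredients are not new. Blowing up and expanding a power of a sum of divisors is the method of [F, §9.2], which goes back to Fulton and Laksov [FL]. Our expression (2.4) occurs, on particular blow-ups, in [W, (2.9) and (3.11)]. The classes (2.8) are close relatives of the mixed Segre classes of [KT, §5]. Hein [H] and Li [L] make similar expansions for transverse unions of regularly embedded subschemes. For (A) alone, with $Z$ a divisor, our argument is about as long as the proof of [F, Proposition 9.2]. The simplification is that the same few lines now prove the whole theorem.

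Section 2 contains the computation and proves (A). In Section 3 we read off (B), under a weaker hypothesis and for any number of subschemes, and we recover Wu's formula in terms of normal bundles. Section 4 relates the two classes to the canonical decomposition and treats reducible hypersurfaces.

**Blanket Conventions.**

(1) Schemes are of finite type over a field, and Chow groups have integer coefficients. As in [W], $W$ contains no irreducible component of $V$. The scheme $V$ may be reducible or non-reduced.

(2) Inverse images are scheme-theoretic. Restrictions of bundles and push-forwards along closed embeddings are not written.

(3) A *divisor* is an effective Cartier divisor, possibly empty. For a divisor $D$ we write $s_m(D)=(-D)^m$.

(4) We use the following rules from [F, §§2.3–2.6]. The product $G_1\cdots G_n\cdot\alpha$ of divisors with a cycle is a class on the intersection of their supports, and it is symmetric and multilinear in the $G_i$. For proper $h$, the projection formula $h_*(h^*G\cdot\alpha)=G\cdot h_*\alpha$ holds. On a pure-dimensional scheme $B$, one has $G\cdot[B]=[G]$.

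## 2. The refined residual intersection formula

We begin with Wu's classes. Let $Z$ be a closed subscheme of $W$, and let $\pi:\widetilde V\to V$ be the blow-up along $Z$, with exceptional divisor $D$. The residual scheme $\widetilde R\subset\widetilde V$ is defined by

$$\mathcal I_{\pi^{-1}(W)}=\mathcal I_D\cdot\mathcal I_{\widetilde R}.\tag{2.1}$$

Put $R=\pi(\widetilde R)$ and

$$\begin{aligned}\mathbb R_Z={}&\{c(N)\cap s(Z,V)\}_{k-d}\\&+\sum_{i=0}^{d-2}\sum_{j=1}^{d-1-i}\binom{d-1-i}{j}c_i(N)\cap\pi_*\big(s_{d-i-j}(D)\cap s_{k-j}(\widetilde R,\widetilde V)\big),\end{aligned}\tag{2.2}$$

$$\begin{aligned}\mathbb R_R={}&\{c(N)\cap\pi_*s(\widetilde R,\widetilde V)\}_{k-d}\\&+\sum_{i=0}^{d-2}\sum_{j=1}^{d-1-i}\binom{d-1-i}{j}c_i(N)\cap\pi_*\big(s_j(D)\cap s_{k-d+i+j}(\widetilde R,\widetilde V)\big).\end{aligned}\tag{2.3}$$

These are the classes of [W, Corollary 2.10]. If $Z$ is a divisor, then $\pi$ is the identity and they are the classes of [W, Theorem 2.4]. In each formula, Wu calls the first line the main term and the double sum the adjunct term.

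Call a proper morphism $h:B\to S$ of purely $k$-dimensional schemes a *modification* if $h_*[B]=[S]$. Such a morphism is surjective. Let $g:B\to V$ be a modification for which $E=g^{-1}(W)$ is a divisor. For a divisor $G\subset E$, set

$$\rho(G)=\sum_{i=0}^{d-1}c_i(N)\cap g_*\big((-E)^{d-1-i}\cdot G\cdot[B]\big).\tag{2.4}$$

This is a class on $g(G)$, and it is additive in $G$.

**Theorem 2.5.** *For every closed subscheme $Z$ of $W$,*

$$X\cdot V=\mathbb R_Z+\mathbb R_R\quad\text{in }A_{k-d}(W).$$

*More precisely, let $g:B\to V$ be any modification for which $E=g^{-1}(W)$ and $P=g^{-1}(Z)$ are divisors, and put $Q=E-P$. Then $g(Q)=R$ as sets, and*

$$\rho(E)=X\cdot V,\qquad\rho(P)=\mathbb R_Z,\qquad\rho(Q)=\mathbb R_R$$

*in the Chow groups of $W$, $Z$ and $R$, respectively.*

*Remark.* Such a modification always exists. Since blow-ups pull divisors back to divisors, one may take the blow-up of $\widetilde V$ along $\widetilde R$.

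We need the standard fact that a Segre class can be computed on any modification (compare [F, Proposition 4.2]). We include its proof.

**Lemma 2.6.** *Let $h:B\to S$ be a modification, and let $T\subset S$ be a closed subscheme such that $G=h^{-1}(T)$ is a divisor. Then $h$ factors through a modification $B\to\operatorname{Bl}_TS$. Moreover $s_k(T,S)=0$, and*

$$s_{k-n}(T,S)=-h_*\big((-G)^n\cdot[B]\big)\quad\text{in }A_{k-n}(T),\qquad n\ge1.\tag{2.7}$$

*Proof.* Each component of $S$ is dominated by a component of $B$, and $G$ contains no component of $B$. So $T$ is nowhere dense. For the blow-up $\beta:S'\to S$ along such a $T$, the two formulas are the definition of $s(T,S)$ by the projectivized normal cone ([F, §§4.1–4.2], [A3, §2.2]).

The universal property gives $h=\beta p$, with $p$ proper. Since $\beta$ is an isomorphism between dense open subsets, $\beta_*$ is injective on $k$-cycles and sends $[S']$ to $[S]$. Hence $p_*[B]=[S']$, and (2.7) follows from the projection formula for $p$. ∎

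*Proof of Theorem 2.5.* By (1.1) and Lemma 2.6 for $W\subset V$, we have $\rho(E)=X\cdot V$.

The lemma also factors $g$ as $\pi b$, with $b:B\to\widetilde V$ a modification. Pulling back (2.1) and cancelling the invertible ideal $\mathcal I_P$ gives $b^{-1}(\widetilde R)=Q$. In particular $g(Q)=R$. For $m+n\ge1$, put

$$\sigma_{m,n}=-g_*\big((-P)^m(-Q)^n\cdot[B]\big).\tag{2.8}$$

Apply (2.7) to $Z\subset V$ and to $\widetilde R\subset\widetilde V$. With the projection formula for $P=b^*D$, this gives

$$\sigma_{m,0}=s_{k-m}(Z,V),\qquad\sigma_{m,n}=\pi_*\big(s_m(D)\cap s_{k-n}(\widetilde R,\widetilde V)\big)\quad(n\ge1).\tag{2.9}$$

Now substitute $E=P+Q$ in (2.4). By the binomial theorem,

$$\rho(P)=\sum_{i=0}^{d-1}\sum_{j=0}^{d-1-i}\binom{d-1-i}{j}c_i(N)\cap\sigma_{d-i-j,\,j}\tag{2.10}$$

on $Z$. Exchanging $P$ and $Q$ shows that $\rho(Q)$ is the same sum on $R$, with $\sigma_{j,\,d-i-j}$ in place of $\sigma_{d-i-j,\,j}$.

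By (2.9), these two sums are (2.2) and (2.3), term by term: $j=0$ gives the main terms, and $j\ge1$ gives the adjunct terms. Finally, $\rho(E)=\rho(P)+\rho(Q)$. ∎

## 3. Symmetric forms of the decomposition

A set-theoretic equality $W=Z_1\cup Z_2$ is not enough for symmetry. Wu's example [W, Example 3.1] shows this, and it is quickly computed with $\rho$.

**Example 3.1.** Let $f=(x^2,y^2):\mathbb A^2\to\mathbb A^2$, and let $X$ be the origin of the target. Let $B$ be the blow-up of the origin $o$ of the source, with exceptional curve $L$. Then $E=2L$, and $\rho(L)=g_*(-2L\cdot[L])=2[o]$. So the subscheme with ideal $(x,y)$ gives the decomposition $2[o]+2[o]$, while the subscheme with ideal $(x,y)^2$ gives $4[o]+0$. Their inverse images $L$ and $2L$ do not add up to $E$.

When the inverse images do add up to $E$, symmetry follows at once.

**Theorem 3.2.** *Let $Z_1,\dots,Z_t$ be closed subschemes of $W$. Suppose that, for some modification $g:B\to V$, each $E_l=g^{-1}(Z_l)$ is a divisor and*

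$$g^{-1}(W)=E_1+\cdots+E_t.\tag{3.3}$$

*Define $\mathbb R_{Z_l}$ by (2.2) with $Z=Z_l$. Then $\mathbb R_{Z_l}=\rho(E_l)$, and*

$$X\cdot V=\mathbb R_{Z_1}+\cdots+\mathbb R_{Z_t}.$$

*If $t=2$, the residual class (2.3) for $Z=Z_1$ equals $\mathbb R_{Z_2}$ in $A_{k-d}(Z_2)$, and likewise with the indices exchanged.*

*Proof.* Theorem 2.5 gives $\mathbb R_{Z_l}=\rho(E_l)$ for each $l$, and $\rho$ is additive. If $t=2$ and $Z=Z_1$, then $Q=E_2$. So $R=Z_2$ as sets and $\mathbb R_R=\rho(E_2)=\mathbb R_{Z_2}$. ∎

*Remarks.* (1) Statement (B) is the case $t=2$, $B=\operatorname{Bl}_WV$. The two inverse images are then divisors, because factors of an invertible ideal are invertible.

Wu phrases his Theorem 3.6 as the agreement of three decompositions. They are pushed forward from the two-step blow-up beginning with $Z_1$, from $\operatorname{Bl}_WV$, and from the two-step blow-up beginning with $Z_2$. Each consists, by construction, of the values of $\rho$ on the two summands of the inverse image of $W$. The first two agree by Theorem 2.5 for $Z_1$, and the last two agree by Theorem 2.5 for $Z_2$.

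(2) Condition (3.3) is strictly weaker than the hypothesis of (B). In Example 3.1 it holds for $Z_1=Z_2=o$. But $\operatorname{Bl}_WV$ has a chart $x^2=zy^2$ in $\mathbb A^3$, and there the ideal $(x,y)$ is not principal at the origin.

Wu's formula in terms of normal bundles [W, Corollary 3.16] comes from one more choice of model. Call two regularly embedded subschemes *transverse* if, at each common point, their local regular sequences together form a regular sequence.

**Corollary 3.4.** *In Theorem 3.2, let $t=2$. Suppose that $Z_1$ and $Z_2$ are regularly embedded and transverse, with normal bundles $N_1,N_2$ of ranks $r_1,r_2$. Then*

$$\begin{aligned}\mathbb R_{Z_1}={}&c_{d-r_1}(N-N_1)\cap[Z_1]\\&-\sum_{i=0}^{d-r_1-r_2}\ \sum_{j=r_2}^{d-r_1-i}\binom{d-1-i}{j}c_i(N)\,s_{d-r_1-i-j}(N_1)\,s_{j-r_2}(N_2)\cap[Z_1\cap Z_2],\end{aligned}$$

*and likewise with the indices exchanged.*

*Proof.* The main term is as stated because $s(Z_1,V)=s(N_1)\cap[Z_1]$. By (2.10), with $P=E_1$ and $Q=E_2$, it remains to show that

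$$\sigma_{m,n}=-s_{m-r_1}(N_1)\,s_{n-r_2}(N_2)\cap[Z_1\cap Z_2],\qquad m,n\ge1.\tag{3.5}$$

Put $B'=\operatorname{Bl}_{Z_1}V\times_V\operatorname{Bl}_{Z_2}V$. Near a point of $Z_1\cap Z_2$, the joint regular sequence defines a flat morphism to $\mathbb A^{r_1}\times\mathbb A^{r_2}$, and $B'$ is the pull-back of $\operatorname{Bl}_0\mathbb A^{r_1}\times\operatorname{Bl}_0\mathbb A^{r_2}$. Elsewhere $B'$ is locally a single blow-up. So the inverse images $E_l'$ of the $Z_l$ are divisors on $B'$, and

$$E_1'\cdot E_2'\cdot[B']=[\mathbb P(N_1)\times_{Z_1\cap Z_2}\mathbb P(N_2)].$$

As in Lemma 2.6, the induced map $B\to B'$ is a modification. By the projection formula, $\sigma_{m,n}$ may therefore be computed on $B'$. There $-E_l'$ restricts to $c_1(\mathcal O_{\mathbb P(N_l)}(1))$, so (3.5) follows from the definition of the Segre classes of a bundle [F, §3.1]. ∎

## 4. Geometric meaning and an application to hypersurfaces

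Write the cycle of the normal cone as $[C_WV]=\sum_jm_j[C_j]$, and put $\alpha_j=\{c(N)\cap s(C_j)\}_{k-d}$. This class lives on the distinguished variety $W_j$, the image of $C_j$ in $W$. The canonical decomposition is $X\cdot V=\sum_jm_j\alpha_j$ [F, §6.1]. Wu's aim was a decomposition compatible with this one. His classes always arise by dividing up the multiplicities $m_j$.

**Proposition 4.1.** *For every closed subscheme $Z$ of $W$, there are integers $0\le a_j\le m_j$ such that*

$$\mathbb R_Z=\sum_ja_j\alpha_j,\qquad\mathbb R_R=\sum_j(m_j-a_j)\alpha_j.$$

*Here $a_j=0$ if $W_j\not\subset Z$, and $a_j=m_j$ if $W_j\not\subset R$.*

*Proof.* Take $B$ as in Theorem 2.5, and let $p:B\to\operatorname{Bl}_WV$ be the modification given by Lemma 2.6. Let $E_0=\mathbb P(C_WV)$ be the exceptional divisor. The projection formula gives

$$p_*[P]+p_*[Q]=[E_0]=\sum_jm_j[\mathbb P(C_j)].$$

This is an equality of cycles, since it holds in the top-dimensional Chow group of $E_0$. Both cycles on the left are non-negative, so $p_*[P]=\sum_ja_j[\mathbb P(C_j)]$ with $0\le a_j\le m_j$.

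Since $E=p^*E_0$, and $-E_0$ restricts to $c_1(\mathcal O(1))$ on $\mathbb P(C_j)$, formula (2.4) becomes $\rho(P)=\sum_ja_j\alpha_j$. The same argument applies to $Q$. The last assertion holds because $P$ lies over $Z$ and $Q$ lies over $R$. ∎

In particular, if $\alpha_j=0$ whenever $W_j\subset Z\cap R$, then Wu's decomposition is obtained by grouping the terms of the canonical one. This recovers [W, Corollary 3.13].

**Example 4.2.** Let $V$ be the Grassmannian of $r$-planes in $\mathbb P^n$, with universal subbundle $U$. A nonzero form $u$ gives a section of $\operatorname{Sym}^{\deg u}U^*$, whose zero scheme $F(u)$ parametrizes the planes on the hypersurface $u=0$. For two forms $u,v$ and integers $a,b\ge1$, let $f$ be the section given by $u^av^b$, and let $X$ be the zero section. Then $W=F(u^av^b)$. The case studied in [W, Section 4] is $Z_1=F(u^a)$ and $Z_2=F(v^b)$.

Condition (3.3) always holds here. Choose a modification on which $F(u)$ and $F(v)$ become divisors $G_1$ and $G_2$, with local equations $z_1$ and $z_2$. Locally $u=z_1u'$ and $v=z_2v'$, where $u'$ and $v'$ vanish nowhere. A product of nonzero forms over a field is nonzero. Hence $Z_1$, $Z_2$ and $W$ pull back to $aG_1$, $bG_2$ and $aG_1+bG_2$. By (2.8), the exponents simply multiply $\sigma_{i,j}$ by $a^ib^j$. This accounts for the Adams operations in [W, Proposition 4.1].

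For a numerical check, take lines in $\mathbb P^3$, independent linear forms $u,v$, and $a+b=3$. Then $F(u)$ and $F(v)$ are planes meeting transversely at one point. On $F(u)$, with hyperplane class $h$, we have $c(\operatorname{Sym}^3U^*)=1+6h+21h^2$ and $s(U^*)=1-h$. Formulas (2.10) and (3.5) give

$$\deg\mathbb R_{Z_1}=21a^2-6a^3-3a^2b^2.$$

This is $3$ for $(a,b)=(1,2)$ and $24$ for $(a,b)=(2,1)$. It agrees with Wu's distribution of the $27$ lines between a plane and a double plane [W, Example 4.8].
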